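# Extreme statistics of avalanches of fixed size and duration beyond mean field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the joint distribution of the size $S$, duration $T$ and maximum velocity $v_m$ of depinning avalanches to first order in $\epsilon=d_c-d$. The result covers short-range and long-range elasticity, any stiffness $k$, and the full range of driving rates in which mean field theory has distinct pulses. It gives the first corrections to the universal scaling functions of $v_m$ at fixed duration and at fixed size. The law at fixed size, which is independent of $k$ in mean field theory, acquires terms proportional to $k\sqrt S$ and $k^2S$. The rate-dependent exponent of the maxima is replaced by a drifting exponent, which we find in closed form.

## I. INTRODUCTION

Domain walls, crack fronts and other elastic interfaces advance through a disordered medium in bursts. A detector usually records the spatially integrated velocity $v(t)$. Each pulse in this signal has a duration $T$, a size $S=\int v\,dt$ and a maximum $v_m=\max_t v(t)$. The maximum is of practical interest because acoustic emission experiments report peak amplitudes [1].

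LeBlanc, Angheluta, Dahmen and Goldenfeld [2,3] solved the statistics of $v_m$ in the mean field model of Alessandro, Beatrice, Bertotti and Montorsi (ABBM) [4]. At criticality they found $P(v_m|T)$ for any dimensionless driving rate $c<1$, and $P(v_m)\sim v_m^{-\mu}$ with $\mu=2-c$. At $c=0$ they found the cutoff of $P(v_m)$, and showed that $P(v_m|S)$ does not depend on the stiffness $k$.

Many interfaces lie below the upper critical dimension $d_c$, where these results do not apply. There the functional renormalization group (FRG) has given one-loop distributions of sizes [5], instantaneous velocities [6,7] and durations [8], as well as mean shapes [9,10]. Several have been compared with simulations and experiments [11,12]. These calculations average exponentials of linear functionals of the velocity. The maximum constrains the signal at all times and is not of that form. To our knowledge, its conditional distributions have not been obtained beyond mean field theory.

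Here we obtain them by writing the one-loop correction as a weight on mean field pulses. The constraint on the maximum then becomes a boundary condition for three ordinary differential equations. The main result is the joint distribution in Eq. (22), and Table I lists its consequences. We work within the established one-loop FRG theory, and all results hold to first order in $\epsilon$.

| Quantity | Mean field | First order in $\theta=4\epsilon/9d_c$ |
|---|---|---|
| $C(V\vert T)$ | $C_0(V/T;c)$ | $C_0(V/T^{1-\theta};cT^{2\theta})-\theta C_T$, Eq. (24) |
| $C(V\vert S)$ at $c=0$ | $C_0$, independent of $k$ | $C_0-\theta(C_1+k\sqrt S\,C_2+k^2S\,C_3)$, Eq. (30) |
| Shift of $\mu$ due to driving | $-c$ | $-c-2\theta c\,[\ln v_m+\text{const}]$, Eq. (35) |
| $\langle S^2\vert v_m\rangle/\langle S\vert v_m\rangle^2$ at $c=0$ | $6/5$ | $\approx\frac65(1+0.07\,\theta)$, Eq. (36) |

*Table I. Summary of results. $C$ is the conditional probability that $v_m<V$. The second line holds for any $k$. The others refer to pulses far below the cutoff, in units where $k=1$.*

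Section II introduces the model and the weight, and Section III derives the joint distribution. Sections IV and V treat fixed duration and fixed size. Section VI treats the overall distribution, and Section VII concludes.

## II. THE ONE-LOOP MODEL

Let $\phi(x,t)$ be the local velocity and $v=\int\phi\,d^dx$. The elastic operator $\mathcal K$ has Fourier symbol $a=|q|^{d_c/2}$, with $d_c=4$ for short-range and $d_c=2$ for long-range elasticity.

We use the following result of Le Doussal and Wiese [7] (see also [8–10]). To first order in $\epsilon$, avalanches obey the Itô equation

$$\eta_0\partial_t\phi=-(k_0+\mathcal K)\phi+fL^{-d}+\sqrt{2\sigma_0\phi}\;\xi+\chi(x)\phi .\tag{1}$$

Here $\xi$ is unit white noise and $f$ is the total driving rate. The static Gaussian field $\chi$ has covariance $g\,\delta^d(x-x')$, where $g=-\Delta''(0^+)$ and $\Delta$ is the renormalized force correlator. Since $g<0$, the average over $\chi$ is understood as an expansion to first order in $g$.

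With $\int_q=\int d^dq/(2\pi)^d$, the parameters of Eq. (1) are related to the physical ones by

$$k_0=k+g\!\int_q\frac1{a+k},\qquad \frac{\eta_0}{\eta}=1-g\!\int_q\frac1{(a+k)^2},\qquad \frac{\sigma_0}{\sigma}=1-3g\!\int_q\frac1{(a+k)^2}.\tag{2}$$

At the fixed point for nonperiodic disorder, convergent loop integrals are evaluated with

$$g\int_q\;\to\;-\theta\int_0^\infty a\,da,\qquad \theta=\frac{4\epsilon}{9d_c}.\tag{3}$$

The dynamical and roughness exponents are then given by $z=\frac{d_c}2(1-\theta)$ and $d+\zeta=\frac{d_c}2(2-3\theta)$.

We take $L\to\infty$ at fixed $c=f\eta/\sigma$, with $0\le c<1$. Avalanches may then overlap in time to form a pulse, but they are far apart in space and do not interact. The single-avalanche theory therefore applies at $c>0$ as well.

We set $\eta=\sigma=1$. For $g=0$, Eq. (1) is the Brownian force model, and $v$ obeys the ABBM equation of Ref. [3] with $D=1$ and $\tilde c=c$. The further choice $k=1$ measures sizes and times in units of their cutoffs, $\sigma/k^2$ and $\eta/k$.

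### A. The correction as a weight on pulses

The Brownian force model is a super-Brownian motion [13], so we can use the Girsanov formula in the form due to Dawson [14]. Let $M(x)=\int\sqrt{2\phi}\,\xi\,dt$ and $S(x)=\int\phi\,dt$. Switching on $\chi$ multiplies the probability of a history by

$$\exp\int d^dx\left[\tfrac12\chi M-\tfrac14\chi^2S\right].\tag{4}$$

The velocity vanishes at both ends of a pulse. Integrating Eq. (1) over time at $\chi=0$ therefore gives $M_q=(a+k)S_q$ for $q\ne0$, so $M$ is the local stress drop. (The same force balance underlies the mean field law of local sizes [15].) Averaging Eq. (4) over $\chi$ gives the weight

$$1+\frac g8\int_q\Psi_a,\qquad \Psi_a=(a+k)^2|S_q|^2-2S .\tag{5}$$

This weight applies to any observable of the pulse, including its maximum.

## III. JOINT STATISTICS OF SIZE, DURATION AND MAXIMUM VELOCITY

Put $\beta=1-c$. We define the pulse measure $\rho$ by starting from a small velocity $v_i$, dividing probabilities by $v_i^\beta$, and letting $v_i\to0$. The joint distribution is encoded in

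$$Z(s,p,V)=\int d\rho\,\left[1-e^{-sS-pT}\,\Theta(V-v_m)\right].\tag{6}$$

Terms that are independent of $V$ and polynomial in $s$ and $p$ do not affect pulses with $S,T>0$. We discard them, and write $\doteq$ for equality up to such terms.

### A. Backward equations

Applying Eq. (4) with $\chi=-k$ shows that mean field pulses at stiffness $k$ are those at $k=0$, weighted by $e^{kcT/2-k^2S/4}$. We may thus take mean field averages at $k=0$ with the weight

$$\mathcal W=e^{-\kappa^2S-\lambda T}\Theta(V-v_m),\qquad \kappa^2=s+\tfrac14k^2,\qquad \lambda=p-\tfrac12kc .$$

The drifts of $v$ and $\phi_q$ are then $c$ and $-a\phi_q$. Their covariations are

$$dv^2=|d\phi_q|^2=2v\,dt,\qquad dv\,d\phi_q=2\phi_q\,dt .$$

For an arbitrary initial profile, the Feynman-Kac equations are solved by

$$E[\mathcal W]=U(v),\qquad E[\mathcal WS_q]=\phi_qA(v),\qquad E[\mathcal W|S_q|^2]=2|\phi_q|^2B(v)+2W(v).$$

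Indeed, define $Q=\partial_v^2-\kappa^2$ and $\mathcal D_{b,\lambda}=vQ+b\,\partial_v-\lambda$. Itô's lemma reduces those equations to

$$\mathcal D_{c,\lambda}U=0,\qquad \mathcal D_{c+2,\lambda+a}A=-U,\qquad \mathcal D_{c+4,\lambda+2a}B=-A,\tag{7}$$

together with $\mathcal D_{c,\lambda}W=-2vB$. All four functions vanish at $v=V$. At the origin $U=1$ and $W=0$, while $A$ and $B$ are bounded.

The regular solution of $\mathcal D_{b,\lambda}h=0$ is

$$h_{b,\lambda}(v)=e^{-\kappa v}\,{}_1F_1\!\left(\frac b2+\frac{\lambda}{2\kappa};\,b;\,2\kappa v\right).\tag{8}$$

With $h=h_{b,\lambda}$, the inverse of $-\mathcal D_{b,\lambda}$ for the boundary conditions of $A$ and $B$ is

$$G_{b,\lambda}F(v)=h(v)\int_v^V\frac{dv'}{v'^{\,b}h(v')^2}\int_0^{v'}u^{b-1}h(u)F(u)\,du .\tag{9}$$

Writing $U_2=v^\beta h_{2-c,\lambda}$, we also have

$$U(v)=\beta U_2(v)\int_v^V\frac{du}{u^cU_2(u)^2},\qquad -\partial_VZ_0=\frac{\beta}{V^cU_2(V)^2}=\frac{V^cU'(V)^2}{\beta}.\tag{10}$$

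Here $Z_0$, the mean field value of $Z$, is the coefficient of $-v^\beta$ in $U$. Equation (10) is the classical decomposition of an excursion at its maximum [16].

Now define $\langle F_1,F_2\rangle=\beta^{-1}\int_0^Vv^cF_1F_2\,dv$. By Green's identity, $W\simeq2\langle U,B\rangle v^\beta$ near the origin, and this dominates $|\phi_q|^2B=O(v^2)$. The same identity gives the first moment of $S$. Hence

$$R\equiv\int d\rho\,\mathcal W|S_q|^2=4\langle U,\,G_{c+4,\lambda+2a}G_{c+2,\lambda+a}U\rangle,\qquad J\equiv\int d\rho\,\mathcal WS=\langle U,U\rangle .\tag{11}$$

The weight (5) thus changes $Z$ by $-g\int_qX$, where

$$X(a)=\tfrac18\left[(a+k)^2R-2J\right].\tag{12}$$

### B. Behavior at large momentum

We must check that the divergences of $\int_qX$ are removed by Eq. (2). If $\mathcal D_{b,\lambda}h=0$ and $F$ is a polynomial, then $[F(\partial),v]=F'(\partial)$ implies

$$\mathcal D_{b+j,\lambda+a'}F(\partial)h=\left[-F'(\partial)Q+(j\partial-a')F(\partial)\right]h .$$

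The polynomial

$$\Pi=\frac{2Q+2a\,\partial+a^2}{a(a^2-4\kappa^2)}\tag{13}$$

satisfies $-\Pi'Q+(2\partial-a)\Pi=-1$. It follows that, exactly,

$$A=\Pi U+H,\qquad B=\tfrac12\Pi^2U+\Pi H+K,\tag{14}$$

where $H$ and $K$ solve the homogeneous equations for $A$ and $B$. At large $a$, they are confined to boundary layers at $v=V$ and $v=0$. We treat the three regions in turn.

*Bulk.* Expanding $2\langle U,\Pi^2U\rangle$ gives

$$\frac{2J}{a^2}+\frac{8\langle U,U'\rangle}{a^3}+\frac{16\langle U,QU\rangle+24\kappa^2J}{a^4}.\tag{15}$$

Here $QU=(\lambda U-cU')/v$, and an integration by parts gives $\langle U,U'\rangle\doteq-\frac c2\langle U,U/v\rangle$. We differentiate the equation for $U$ with respect to each parameter and apply Green's identity, obtaining

$$J=\partial_{\kappa^2}Z_0,\qquad \langle U,U/v\rangle\doteq\partial_\lambda Z_0,\qquad -c\langle U,U'/v\rangle=c\left(\partial_c-\ln v_0-\beta^{-1}\right)Z_0 .\tag{16}$$

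The last integral diverges logarithmically at the origin and has been cut off at $v_0$.

*Layer at $V$.* The condition $A(V)=0$ gives

$$H\simeq-2a^{-2}U'(V)\,e^{-(V-v)\sqrt{a/V}} .$$

In this layer $\Pi H\simeq H/a$. At $v=V$ it cancels $\frac12\Pi^2U\simeq2U'(V)/a^3$, so $K$ is smaller by a factor $a^{-1/2}$. The layer therefore contributes

$$4\langle U,H/a\rangle\simeq\frac{8V^{1+c}U'(V)^2}{\beta a^4}=-\frac{8V\partial_VZ_0}{a^4},\tag{17}$$

with an error $O(a^{-9/2})$.

*Layer at the origin.* Write $U=U_1-Z_0U_2$, where the Frobenius solution $U_1=1+\dots$ is independent of $V$. The contribution of $v\lesssim1/a$ to $R$ is a quadratic polynomial in $Z_0$. Rescaling $v$ by $a$ shows that its constant term is of the discarded type and that its quadratic term is $O(a^{c-5})$.

The linear term is of order $a^{-4}$, and at that order it involves only the leading powers $1$ and $v^\beta$. A constant source produces no layer. We therefore need $\int_0^{u}v^cB\,dv$ at large $u$, for the source $v^\beta$ on the half line, with $\kappa=\lambda=0$ and $a=1$.

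Replace the source by $v^n$, with $n=\beta-\delta$ and $2<\delta<3$. We use

$$v^n=\frac1{\Gamma(-n)}\int_0^\infty d\ell\,\ell^{n-1}e^{-v/\ell},\qquad e^{t\mathcal D_{b,0}}e^{-v/\ell}=\left(\frac{\ell}{\ell+t}\right)^be^{-v/(\ell+t)} .$$

Writing the two resolvents as integrals over times $t_1$ and $t_2$, with $t=t_1+t_2$, gives

$$\int_0^\infty v^cB\,dv=\frac{\Gamma(1+c)}{\Gamma(-n)}\int_0^\infty dt_1dt_2\,e^{-t_1-2t_2}\int_0^\infty d\ell\,\frac{\ell^{2-\delta}(\ell+t_1)^2}{(\ell+t)^3}.$$

Continued analytically to $\delta\to0$, the $\ell$ integral is

$$(t^2+4tt_2+t_2^2)(\delta^{-1}-\ln t)-2tt_2-\tfrac32t_2^2 .$$

The time integrals then give

$$4n(n-1)\left[\delta^{-1}+\gamma_E-\ln2-\tfrac{37}{32}-\psi(1+c)\right],$$

where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant.

From this we subtract $\int_u^\infty v^cB\,dv$, integrated term by term. Iterating Eq. (7) shows that the coefficient of $v^{n-2}$ in $B$ at large $v$ is $4n(n-1)[1-\frac{29}{32}\delta+O(\delta^2)]$. The poles in $\delta$ cancel. Apart from the powers of $u$ already contained in the bulk expansion, the remainder is $-4c\beta(\ln u+\Lambda_c)$, with

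$$\Lambda_c=\gamma_E-\ln2-\tfrac14-\psi(1+c).\tag{18}$$

The effect of this layer is thus to set $v_0=e^{-\Lambda_c}/a$ in Eq. (16).

### C. The renormalized distribution

Adding the three contributions gives

$$R\doteq\left\{\frac{2\partial_{\kappa^2}}{a^2}-\frac{4c\,\partial_\lambda}{a^3}+\frac8{a^4}\left[3\kappa^2\partial_{\kappa^2}+2\lambda\partial_\lambda+2c\,\partial_c-V\partial_V+\nu(a)\right]\right\}Z_0+\dots,\tag{19}$$

where $\nu(a)=2c(\ln a+\Lambda_c-1/\beta)$. We now return to the variables $s,p,k,c$, in which $\partial_k=\frac k2\partial_{\kappa^2}-\frac c2\partial_\lambda$. Equations (12) and (19) become

$$X\doteq\frac{\partial_kZ_0}{a+k}+\frac{[\mathcal E+\nu(a)]Z_0}{(a+k)^2}+O(a^{-5/2})+O(a^{c-3}\ln a),\tag{20}$$

$$\mathcal E=3s\,\partial_s+2p\,\partial_p+3k\,\partial_k+2c\,\partial_c-V\partial_V .\tag{21}$$

When $\eta$ and $\sigma$ are restored, $Z_0$ depends on $s/\sigma$, $p\eta/\sigma$, $k/\sigma$, $f\eta/\sigma$ and $\eta V$. Hence $\mathcal E=-(\eta\partial_\eta+3\sigma\partial_\sigma)$, and Eq. (2) supplies exactly the terms needed to cancel $\partial_kZ_0$ and $\mathcal EZ_0$.

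The term $\nu(a)Z_0$ vanishes at $c=0$. At $c>0$ it only rescales $\rho$ by a constant, which drops out of every probability, so we subtract it too. The result is

$$\boxed{Z\doteq Z_0+\theta\int_0^\infty a\,da\left\{\frac{(a+k)^2R-2J}{8}-\frac{\partial_kZ_0}{a+k}-\frac{[\mathcal E+\nu(a)]Z_0}{(a+k)^2}\right\}}\tag{22}$$

with $Z_0$, $R$ and $J$ given by Eqs. (8)–(11). The joint density of $(S,T,v_m)$ is the inverse Laplace transform of $-\partial_VZ$. The derivative is taken under the integral, which then converges for all $0\le c<1$ by Eq. (20).

Dividing by the marginal density gives the law of the maximum conditioned on $S$, on $T$, or on both:

$$C=C_0-\theta\int_0^\infty a\,da\left\{\frac18\mathrm{Cov}\big(\Psi_a,\Theta(V-v_m)\big)+\frac{\partial_kC_0}{a+k}+\frac{\mathcal EC_0}{(a+k)^2}\right\}.\tag{23}$$

The covariance is taken in the conditioned mean field ensemble. In $\mathcal E$, the operators $s\partial_s$ and $p\partial_p$ are replaced by $-S\partial_S$ and $-T\partial_T$.

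## IV. MAXIMUM VELOCITY STATISTICS AT FIXED DURATION

For $kT\ll1$ we may put $\kappa=0$, so that Eq. (8) becomes the Bessel function ${}_0F_1(;b;\lambda v)$. The mean field law is [3]

$$C_0(y;c)=\frac{2^{c}}{\Gamma(2-c)(4y)^{2-c}}\sum_{n\ge1}\frac{j_n^{2-2c}}{J_{2-c}(j_n)^2}\,e^{-j_n^2/4y},$$

where $y=V/T$ and $j_n$ are the zeros of the Bessel function $J_{1-c}$. On this function, $\mathcal E$ acts as $y\partial_y+2c\partial_c$.

We rescale $a\to a/T$ in Eq. (23) and use

$$\int_0^\infty a\,da\left[(a+1)^{-2}-(a+kT)^{-2}\right]=\ln kT .$$

The resulting term $\theta\ln(kT)\,\mathcal EC_0$ shifts the two arguments of $C_0$. In units with $k=1$,

$$C(V|T)=C_0\big(y;\,cT^{2\theta}\big)-\theta\,C_T(y;c),\qquad y=V/T^{1-\theta},\tag{24}$$

$$C_T=\int_0^\infty a\,da\left\{\frac{\hat X(a,y)-C_0\hat X(a,\infty)}{-\hat Z_0(\infty)}+\frac{(y\partial_y+2c\partial_c)C_0}{(a+1)^2}\right\}.\tag{25}$$

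A hat denotes the inverse transform in $p$ at $T=1$, with $s=k=0$ and $V$ equal to the last argument.

The mean field collapse of different durations at fixed driving rate therefore fails below $d_c$. A collapse requires $cT^{2\theta}$ to be held fixed.

The small-$y$ tail at $c=0$ follows from the singularity of $Z$ at $p_0=-j_1^2/4V$. Each factor $U$ in Eq. (11) has a simple pole there. The first pole of $G_{2,p+a}$ is at $p_0-a$, and those of $G_{4,p+2a}$ stay a finite distance from $p_0$. After integration against $a^3da$, the correction consists of a double pole, a simple pole and a remainder that is bounded near $p_0$. To first order, the two poles shift the position and residue of the mean field pole.

The same rescaling of $a$, applied to Eq. (22), fixes how they depend on $V$:

$$Z\doteq V^{-1+\theta}\,\mathcal Z\big(sV^{2+\theta},\,pV^{1+\theta}\big),\qquad c=0,\quad V\ll1 .\tag{26}$$

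Taking the residue and normalizing gives

$$C(V|T)\propto y^{-2}\exp\left(-b_T\,y^{-1-\theta}\right),\qquad b_T=j_1^2/4+O(\theta).$$

## V. MAXIMUM VELOCITY STATISTICS AT FIXED SIZE

For $c=p=0$, the integrals in Eq. (11) can be done in closed form. Here

$$U=\frac{\sinh\kappa(V-v)}{\sinh\kappa V},\qquad Z_0=\kappa\coth\kappa V,\qquad J=\frac{Z_0-Vw^2}{2\kappa^2},\qquad w\equiv\frac{\kappa}{\sinh\kappa V}.$$

Let $h_1=h_{2,a}(V)$ and $h_2=h_{4,2a}(V)$, and define

$$r_i=\partial_V\ln h_i,\qquad N=a^2-4\kappa^2,\qquad \omega=r_1+\frac{a-2r_1}{aV}.$$

Since $QU=0$, we have $\Pi U=(2U'+aU)/N$. The conditions at $v=V$ then give

$$H=\frac{2w}{N}\frac{h_{2,a}(v)}{h_1},\qquad K=-\frac{4w\omega}{N^2}\frac{h_{4,2a}(v)}{h_2}.$$

For any $F$ with $QF=0$, integration by parts shows that $h=h_{b,\lambda}$ obeys

$$\int_0^V h\left[(b-2)F'+\lambda F\right]dv=\Big[v(Fh'-F'h)+(b-1)Fh\Big]_0^V .\tag{27}$$

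Taking $F=U$ and $F=U'$ at $b=2$, and using $\int UQh\,dv=[Uh'-U'h]_0^V$, evaluates $\langle U,\Pi H\rangle$. Taking $F=(aU-U')/(a^2-\kappa^2)$ at $b=4$ evaluates $\langle U,K\rangle$. The three terms of $B$ in Eq. (14) give, in order,

$$\begin{aligned}N^2R={}&2(a^2+4\kappa^2)J-4a\\&+\frac{8w}{a}\left[w(4+2Vr_1+aV)-\frac{4(a+Z_0)}{h_1}\right]\\&-\frac{8w\omega}{a^2-\kappa^2}\left[w(3+Vr_2+aV)-\frac{3(a+Z_0)}{h_2}\right].\end{aligned}\tag{28}$$

The apparent poles at $a=0$, $\kappa$ and $2\kappa$ cancel, because Eq. (11) is regular there.

Two limits check this formula. At $\kappa=0$ and $a\to0$ it gives $R=2V^3/45=-\partial_s^2Z_0$, as required by $S_{q=0}=S$. For $V\to\infty$ it gives $R=1/[\kappa(a+2\kappa)^2]$. If we restore the discarded constant $-k/2$ in $Z_0$ and set $k=1$, Eq. (22) then yields

$$Z=\frac{m-1}2+\theta\,\frac{m-1}{4m}\big[2(m-1)-(3m-1)\ln m\big],\qquad m=\sqrt{1+4s}.\tag{29}$$

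This is the one-loop generating function of avalanche sizes found in Ref. [5].

We now condition on $S$. The mean field law is that of the maximum of a Brownian excursion [3,17],

$$C_0(y)=1+2\sum_{n\ge1}(1-2n^2y^2)e^{-n^2y^2},\qquad y=V/\sqrt S .$$

In Eq. (23) we have $\partial_kC_0=0$ and $\mathcal EC_0=\frac12yC_0'$, and the term $-2S$ in $\Psi_a$ has no covariance. The covariance of $|S_q|^2$ with $\Theta(y-v_m)$ at $S=1$ is

$$\Omega(a,y)=2\sqrt\pi\left[\hat R(a,y)-C_0(y)\hat R(a,\infty)\right],$$

where the hat now inverts Eq. (28) in $\kappa^2$ at $S=1$. This function is independent of $k$, and Eq. (19) gives $\Omega\simeq-4yC_0'/a^4$ at large $a$.

Expanding $(a+k)^2$ and rescaling $a$, we find, for every $k$,

$$C(V|S)=C_0(y)-\theta\left[C_1(y)+k\sqrt S\,C_2(y)+k^2S\,C_3(y)\right],\qquad y=\frac{V}{\sqrt S}\,(k\sqrt S)^{\theta/2},\tag{30}$$

$$C_1=\int_0^\infty\! da\left[\frac{a^3\Omega}8+\frac{a\,yC_0'}{2(a+1)^2}\right],\qquad C_2=\frac14\int_0^\infty\! a^2\Omega\,da,\qquad C_3=\frac18\int_0^\infty\! a\,\Omega\,da .\tag{31}$$

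Thus three universal functions describe the entire crossover from critical avalanches to the cutoff.

To see that none of them vanishes, consider the large-$y$ tail. For $x=2\kappa V\gg1$, the $V$-dependent part of $Z_0$ is $2\kappa e^{-x}$. In the same limit $\omega\to\kappa$ and

$$h_2\simeq\frac{6\,e^{x/2}x^{a/\kappa-2}}{\Gamma(2+a/\kappa)} .$$

The term of Eq. (28) containing $1/h_2$ therefore contributes $-e^{-x}x^{2-a/\kappa}/2\kappa^3$ to $R$ for $a\ll\kappa$. Its integral is dominated by $a\sim\kappa/\ln x$. The other $V$-dependent terms carry at most one power of $x$, up to logarithms. The relative correction to $Z(V)-Z(\infty)$ is then

$$-\frac{\theta x^2}{32}\left[\frac6{\ln^4x}+\frac{4k}{\kappa\ln^3x}+\frac{k^2}{\kappa^2\ln^2x}\right],\tag{32}$$

to leading order in each power of $k$.

The inverse transform is dominated by the saddle point of $\kappa^2S-2\kappa V$, at $\kappa=V/S$, where $x=2y^2$. With $Y=y/\ln(2y^2)$, it follows that as $y\to\infty$

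$$(C_1,\,C_2,\,C_3)\simeq-(1-C_0)\left(\tfrac34Y^4,\ \tfrac12Y^3,\ \tfrac18Y^2\right).\tag{33}$$

A rescaling of $y$ would change $1-C_0$ only by a relative amount of order $y^2$. Equation (33) therefore shows that the shape of the critical scaling function changes, with high peaks becoming rarer. It also shows that the independence of $k$ found in Ref. [3] fails below $d_c$.

For the opposite tail at $k\sqrt S\ll1$, the pole argument of Section IV applies at $s=-\pi^2/V^2$. Together with Eq. (26), it gives

$$C(V|S)\propto y^{-3}\exp\left(-b_S\,y^{-2-\theta}\right),\qquad b_S=\pi^2+O(\theta).$$

## VI. OVERALL MAXIMUM VELOCITY DISTRIBUTION

The distribution over all pulses is $P(v_m)\propto-\partial_VZ(0,0,V)$, evaluated at $V=v_m$. At $c=0$, its cutoff function follows from Eqs. (22) and (28) with $\kappa=k/2$. By Eq. (32), the relative correction in its far tail is $-\theta(kv_m)^2/[8\ln^2(kv_m)]$.

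The effect of the driving rate below the cutoff can be found in closed form. Set $k=1$ and take $V\ll1$, so that $Z_0=V^{-\beta}$. After the discarded terms are removed, $a^2X/Z_0$ depends only on $aV$. By Eq. (20), at large $aV$ it approaches

$$2c\ln(aV)+e_c,\qquad e_c=\beta+2c(\Lambda_c-1/\beta).$$

Cut off the integral in Eq. (22) at $a_{\max}$. The first term contributes

$$c\ln^2(a_{\max}V)+e_c\ln(a_{\max}V)+\text{const}$$

to $(Z-Z_0)/\theta Z_0$. The $V$-dependent part of the last term contributes $-2c\ln V\,(\ln a_{\max}-1)$. The cutoff cancels, leaving

$$Z\propto V^{-\beta}\left\{1+\theta\left[c\ln^2V+(e_c+2c)\ln V\right]\right\}.\tag{34}$$

Differentiating gives $P(v_m)$. Its local exponent $\mu=-d\ln P/d\ln v_m$ is

$$\boxed{\mu(v_m)=2-\theta-c-2\theta c\left[\ln\frac{v_m}2+\gamma_E+\frac14-\psi(1+c)-\frac2{1-c}\right]}\tag{35}$$

At $c=0$ this agrees with what one obtains from $v_m\sim S/T$ and the scaling relations of Ref. [9], which is a further check.

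At $c>0$ the distribution is no longer a power law, since $d\mu/d\ln v_m=-2\theta c$. The logarithm is the expansion of a scale-dependent rate $c\,v_m^{2\theta}$, as in Eq. (24). White and Dahmen [18] argued from scaling that exponents vary linearly with the rate only when the duration exponent equals 2. That exponent is $2-2\theta$ here, and Eq. (35) gives the law that replaces the linear one. It also addresses, for the maxima and at fixed total rate, the question raised in Ref. [6] of whether rate-dependent ABBM exponents apply to real interfaces.

Finally, the joint distribution yields ratios that contain no adjustable scale. At $c=p=k=0$ and $V=1$, expand $X=\sum_nX_ns^n$ and $Z_0=\sum_nz_ns^n$, where $(z_0,z_1,z_2)=(1,\frac13,-\frac1{45})$. Far below the cutoff, Eq. (22) gives

$$Z=\sum_nz_ns^nV^{2n-1+(n+1)\theta}(1+\theta\varphi_n),\qquad \varphi_n=\int_0^\infty\! a\,da\left[\frac{X_n}{z_n}+\frac{\delta_{n0}}{2a}-\frac{n+1}{(a+1)^2}\right].$$

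The coefficients of $-\partial_VZ$ give the moments of $S$ at fixed $v_m$. We obtain

$$\frac{\langle S^2|v_m\rangle}{\langle S|v_m\rangle^2}=\frac65\left[1+(I-4)\theta\right],\qquad I=\int_0^\infty\Phi(a)\frac{da}a,\tag{36}$$

with $\Phi=a/2+a^2(X_0-6X_1-45X_2)$. This function behaves as $a/2$ at small $a$ and as $24/a$ at large $a$. Evaluating the series of Eq. (28) by hand gives the following values.

| $a$ | 1/16 | 1/4 | 1 | 4 | 16 | 64 | 256 | 1024 |
|---|---|---|---|---|---|---|---|---|
| $\Phi$ | 0.031 | 0.120 | 0.423 | 1.000 | 0.898 | 0.332 | 0.091 | 0.023 |

The trapezoidal rule in $\ln a$, with the two tails included, gives the estimate $I\approx4.07$ used in Table I.

## VII. DISCUSSION AND CONCLUSIONS

We have extended the extreme statistics of Ref. [3] below the upper critical dimension. Equation (22) gives the joint law of size, duration and maximum velocity at any stiffness and for $0\le c<1$. Its $\theta=0$ limit contains the three mean field distributions of that work.

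The results have the usual limits of a first-order expansion. Equations (33) and (35) describe the coefficient of $\theta$, and approximate the full distribution only where the correction is small. This excludes the extreme tails and the vicinity of $c=1$. Exponentiated forms are established only through order $\theta$. We have not treated a fixed driving velocity per unit volume, for which avalanches overlap in space.

Two-dimensional walls with short-range elasticity and one-dimensional fronts with long-range elasticity both have $\theta=2/9$. At this order they share the same scaling functions, and two tests are available for either system. In the first, $P(v_m|S)$ is measured at several stiffnesses. Mean field theory predicts no change, whereas Eq. (30) predicts a quadratic dependence on $k\sqrt S$. In the second, the driving rate is varied. Mean field theory predicts a uniform shift in the slope of $P(v_m)$, whereas Eq. (35) predicts a shift that grows with $v_m$.
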